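\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{obs}[Th]{Observation}
\newtheorem{quest}{Question}

\title{Sparse systems of balls and reconstructing planar graphs from distance queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a bounded degree graph with an excluded minor, the distances from a constant number of random members of any large vertex set certify that the set has a small balanced separator.
It follows that a hidden connected planar graph with $n$ vertices and maximum degree $\Delta$ can be found with $\widetilde O(\Delta n)$ distance queries, which is optimal up to logarithmic factors.
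This answers the question of Mathieu and Zhou on near-linear reconstruction for planar graphs, and for every class that excludes a minor, or even a fat minor.
\end{abstract}

\section{Introduction}

Throughout the paper, $G$ is a finite connected graph of maximum degree at most $\Delta$, where $\Delta\ge 2$, and $d(u,v)$ is the number of edges of a shortest $u$--$v$ path in $G$.
Given a set $U\subset V(G)$ and a set of \emph{landmarks} $A\subset U$, the \emph{candidate graph} $X(U,A)$ has vertex set $U$, and two distinct vertices $u,v$ are adjacent in it if
\[
 |d(a,u)-d(a,v)|\le 1 \qquad\text{for every } a\in A.
\]
By the triangle inequality, $X(U,A)$ contains the induced subgraph $G[U]$, and it can be computed from $|A||U|$ distances.
For instance, $X(U,U)=G[U]$, while if $U$ is the set of leaves of a star, then all of $U\setminus A$ is a clique of $X(U,A)$.

A \emph{separation} of a graph is a partition of its vertex set into three, possibly empty, sets $L,S,R$ with no edge between $L$ and $R$.
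Its \emph{order} is $|S|$, and it is \emph{balanced} if neither $L$ nor $R$ has more than two thirds of the vertices.
Our main theorem says that a few random landmarks already produce a balanced separation of small order.

\begin{Th}\label{thm:main}
For every $t$ there is a constant $c_t$ with the following property.
Let $G$ be $K_t$-minor-free, let $0<\varepsilon<1$, put $s=\lceil c_t\Delta\,\varepsilon^{-2}\ln(4/\varepsilon)\rceil$, and let $U\subset V(G)$ have at least $s$ vertices.
If $A$ consists of $s$ independent uniformly random elements of $U$, then with probability at least $1/2$ the graph $X(U,A)$ has a balanced separation of order at most $\varepsilon|U|$.
\end{Th}

The number of landmarks does not depend on $|U|$, and the shortest paths between the vertices of $U$ are free to leave $U$.
The candidate graph may have quadratically many edges, so the separator theorems for $G$ do not apply to it.

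Our proof, in Section \ref{sec:main}, is built on the argument with which P\'alv\"olgyi and Z\'olomy \cite{PZ} stab non-piercing regions and neighborhoods in plane graphs.
As Delaunay graphs are sparse, the Clarkson--Shor method \cite{CS} shows that a family with many intersecting pairs has a point in many of its members.
We use this in the opposite direction.
We put a ball around each vertex of $U$ so that no vertex lies in many of the balls, and conclude that few pairs of them intersect.

Our motivation is the problem of finding a hidden graph by asking for distances between its vertices.
Mathieu and Zhou \cite{MZ13} showed that $\widetilde O(n^{3/2})$ queries suffice for connected graphs of bounded degree, and asked whether $\widetilde O(n)$ are enough.\footnote{The notation $\widetilde O$ hides powers of $\log n$. We write $\log$ for the binary logarithm.}
To our knowledge, the exponent $3/2$ has not been improved even for planar graphs.
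We settle the problem for all proper minor-closed classes.

\begin{Th}\label{thm:rec}
There is a randomized algorithm that always finds a hidden connected graph $G$ from distance queries, and if $G$ is $K_t$-minor-free and has $n$ vertices, then it makes $O_t(\Delta n\log^3 n\log\log n)$ queries in expectation.
\end{Th}

For every $\Delta\ge4$, already planar graphs need $\Omega(\Delta n)$ queries.
Section \ref{sec:rec} describes the model and the earlier results, and proves both bounds.

Section \ref{sec:fat} weakens the assumption on $G$.
For an integer $q\ge1$, a \emph{$q$-fat $K_t$ minor} \cite{GP} consists of connected subgraphs $B_1,\dots,B_t$ and a $B_i$--$B_j$ path $P_{ij}$ for every pair $\{i,j\}$, such that any two of these subgraphs and paths are at distance at least $q$, except that $P_{ij}$ meets $B_i$ and $B_j$.
In particular, a $K_t$-minor-free graph has no $1$-fat $K_t$ minor.

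\begin{Th}\label{thm:fat}
If $G$ has $n$ vertices and no $q$-fat $K_t$ minor, then the same algorithm makes $O_t(\Delta^{\lfloor 3q/2\rfloor}\, n\log^5 n\log\log n)$ queries in expectation.
\end{Th}

This covers string graphs, every class with an excluded induced minor, and every class of bounded treelength.
We do not settle the question of Mathieu and Zhou for arbitrary graphs of bounded degree.

\medskip
\noindent\emph{Remarks.}

For balls in minor-free graphs, the counting argument mentioned above was used earlier by Bousquet et al.\ \cite{Bousquet}, following Chepoi, Estellon and Vax\`es \cite{CEV}.
Lemma \ref{lem:count} is a version of it that allows some slack.
Separators for shallow systems of balls go back to Miller, Teng, Thurston and Vavasis \cite{MTTV}.
Discarding non-edges with random landmarks is the first step of an algorithm of Mathieu and Zhou \cite{MZ23}.
The new ingredients are the choice of the radii in Lemma \ref{lem:radii}, and the passage from the balls to the candidate graph in Lemma \ref{lem:landmarks}.

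\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that $t\ge4$.
Since Section \ref{sec:fat} will reuse our lemmas, until the end of Lemma \ref{lem:landmarks} we only assume that $G$ has no $q$-fat $K_t$ minor.
For Theorem \ref{thm:main}, take $q=1$.
Fix $U\subset V(G)$, let $N=|U|$, and let $k$ be a real number with $1\le k\le N$, to be chosen later.

We begin by assigning a radius $h(u)$ to every $u\in U$.
Roughly speaking, every ball will overlap at most $k$ balls and touch at least $k$ balls.

\begin{lemma}\label{lem:radii}
There are a function $h\colon U\to[0,\infty)$ and a symmetric function $x\colon U\times U\to[0,1]$ such that, with the notation $D(u,v)=d(u,v)-h(u)-h(v)$,
\begin{enumerate}
\item[(a)] $\sum_{v\in U}x(u,v)=k$ for every $u\in U$;
\item[(b)] $x(u,v)=1$ if $D(u,v)<0$, and $x(u,v)=0$ if $D(u,v)>0$.
\end{enumerate}
Here $u=v$ is allowed.
\end{lemma}

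\begin{proof}
Minimize $\sum_{u,v}d(u,v)x(u,v)$ over the $U\times U$ matrices with entries in $[0,1]$ whose row and column sums are all $k$.
This linear program is feasible, as the constant matrix $k/N$ shows.
Averaging an optimal solution with its transpose, we get a symmetric optimal solution $x$.
By duality, the minimum equals the maximum of
\[
 g(\alpha,\beta)=k\sum_u\alpha(u)+k\sum_v\beta(v)-\sum_{u,v}\max\{0,\alpha(u)+\beta(v)-d(u,v)\}
\]
over all $\alpha,\beta\colon U\to\mathbb R$.
The function $g$ is concave and $g(\alpha,\beta)=g(\beta,\alpha)$, so the maximum is attained at a point of the form $(h,h)$.
Thus
\[
 0=\sum_{u,v}d(u,v)x(u,v)-g(h,h)=\sum_{u,v}\bigl(D(u,v)x(u,v)+\max\{0,-D(u,v)\}\bigr).
\]
Every term on the right is non-negative, hence zero, and this is (b).

It remains to see that $h\ge0$.
Suppose that $h(u)<0$, and let $Y=\{w:x(u,w)>0\}$.
We have $|Y|\ge k$ by (a), and $u\notin Y$ because $D(u,u)>0$.
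Fix $v\in Y$.
For every $w\in Y$, the triangle inequality and (b) give
\[
 D(v,w)\le D(v,u)+D(u,w)+2h(u)<0,
\]
so $x(v,w)=1$.
As also $x(v,u)>0$, the row of $v$ sums to more than $k$, a contradiction.
\end{proof}

Fix such $h$ and $x$.
For $u\in U$ and $y\in V(G)$, put $e_u(y)=d(u,y)-h(u)$, so that $y$ is in the ball of radius $h(u)+\gamma$ around $u$ exactly when $e_u(y)\le\gamma$.
The following lemma, which is the only place where we use the degree bound, shows that the balls remain shallow if we enlarge them a little.

\begin{lemma}\label{lem:depth}
Let $\gamma\ge0$ and $j=\lfloor\gamma\rfloor+1$.
For every $y\in V(G)$, at most $2\Delta^jk$ vertices $u\in U$ satisfy $e_u(y)\le\gamma$.
\end{lemma}

\begin{proof}
First, for any vertex $z$, at most $k$ vertices $u\in U$ have $e_u(z)<0$.
Indeed, if $u$ and $v$ are two such vertices, possibly equal, then $D(u,v)\le e_u(z)+e_v(z)<0$, so $x(u,v)=1$, and we can apply (a).

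Now let $e_u(y)\le\gamma$.
If $d(u,y)\ge j$, walk $j$ steps from $y$ along a shortest path to $u$.
The vertex $z$ that we reach has $e_u(z)\le\gamma-j<0$, and there are at most $\Delta^j$ possibilities for $z$.
This accounts for at most $\Delta^jk$ vertices $u$.
The number of vertices with $d(u,y)<j$ is at most $1+\Delta+\dots+\Delta^{j-1}\le\Delta^j\le\Delta^jk$.
\end{proof}

Next we need a substitute for the planarity of the Delaunay graph.
Two edges are \emph{independent} if they have no common end.
A \emph{$q$-drawing} of a graph $H$ in $G$ maps each vertex of $H$ to a vertex of $G$, and each edge of $H$ to a walk of $G$ between the images of its ends, so that the walks of any two independent edges are at distance at least $q$.
Let $H_t$ be the graph obtained from $K_t$ by replacing every edge $ij$ with a path $i,w_{ij},w_{ji},j$.
It has $t^2$ vertices and fewer than $3t^2/2$ edges.

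\begin{lemma}\label{lem:drawing}
If $H$ has a $q$-drawing in $G$, then $H$ has no $H_t$ minor.
Consequently, $|E(H)|\le\mu|V(H)|$, where $\mu\ge1$ depends only on $t$.
\end{lemma}

\begin{proof}
Suppose that $H$ has an $H_t$ minor.
Let $Y_i$ be the union of the branch sets of $i$ and of all the vertices $w_{ij}$, $j\ne i$.
For each pair $\{i,j\}$, take an edge $f_{ij}$ of $H$ between the branch sets of $w_{ij}$ and $w_{ji}$.
The sets $Y_i$ are disjoint, each of them induces a connected subgraph with at least one edge, and the edges $f_{ij}$ are pairwise independent.

Let $B_i$ be the union of the walks of the edges of $H[Y_i]$, which is a connected subgraph of $G$.
The walk of $f_{ij}$ contains a $B_i$--$B_j$ path $P_{ij}$.
Any two of these subgraphs and paths come from independent edges of $H$, apart from the pairs $B_i,P_{ij}$.
So they form a $q$-fat $K_t$ minor, which is impossible.

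In particular, $H$ has no $K_{t^2}$ minor, and the bound on the number of edges is Mader's theorem \cite{Mader}.
\end{proof}

Let $M$ be the number of ordered pairs $(u,v)\in U\times U$ with $D(u,v)\le q$.
The pairs $(u,u)$ are among them, since $h\ge0$.

\begin{lemma}\label{lem:count}
$M\le 33\mu\,\Delta^{\lfloor 3q/2\rfloor}kN$.
\end{lemma}

\begin{proof}
Call an unordered pair of distinct vertices $u,v\in U$ \emph{close} if $D(u,v)\le q$, and let $m$ be the number of close pairs.
For each of them, fix a shortest $u$--$v$ path $Q_{uv}$ in $G$.
Every vertex $y$ of this path has $e_u(y)+e_v(y)=D(u,v)$, so
\[
 \varphi_{uv}(y):=\min\{e_u(y),e_v(y)\}\le q/2 .
\]
We say that $w\in U\setminus\{u,v\}$ \emph{blocks} the pair if $e_w(y)\le\varphi_{uv}(y)+q-1$ for some vertex $y$ of $Q_{uv}$.

We first bound the number of blockers.
As we walk from $u$ to $v$, at each step $e_u$ increases by one and $e_v$ decreases by one.
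Hence the vertices with $e_u\le e_v$ form an initial segment of $Q_{uv}$, and the others form a final segment; either may be empty.
If $w$ blocks the pair at a vertex $y$ of the initial segment, and $z$ is the last vertex of this segment, then
\[
 e_w(z)\le e_w(y)+d(y,z)\le e_u(y)+d(y,z)+q-1=e_u(z)+q-1\le \tfrac{3q}{2}-1 .
\]
In the same way, if $y$ is in the final segment, then $e_w\le\frac{3q}2-1$ holds at the first vertex of that segment.
By Lemma \ref{lem:depth}, the pair has at most $b=4\Delta^{\lfloor 3q/2\rfloor}k$ blockers.

Keep each vertex of $U$ independently with probability $p=1/b$.
Let $H$ be the graph on the kept vertices whose edges are the close pairs that have no kept blocker.
This plays the role of the Delaunay graph.
A given close pair becomes an edge of $H$ with probability at least $p^2(1-p)^b\ge p^2/4$.

We claim that the paths $Q_{uv}$ form a $q$-drawing of $H$.
Otherwise there are independent edges $uv$ and $u'v'$ of $H$, and vertices $y\in Q_{uv}$ and $y'\in Q_{u'v'}$ with $d(y,y')\le q-1$.
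By symmetry, we may assume that $e_{u'}(y')=\varphi_{u'v'}(y')\le\varphi_{uv}(y)$.
Then $e_{u'}(y)\le\varphi_{uv}(y)+q-1$, so the kept vertex $u'$ blocks $uv$, a contradiction.

By Lemma \ref{lem:drawing}, we always have $|E(H)|\le\mu|V(H)|$.
Taking expectations gives $mp^2/4\le\mu pN$, that is, $m\le4\mu bN$.
The lemma follows, as $M=2m+N$.
\end{proof}

Let $\Gamma$ be the graph on $U$ in which distinct vertices $u,v$ are adjacent if $D(u,v)\le1$.
The candidate graph need not be a subgraph of $\Gamma$, but it inherits the separations of $\Gamma$ in the following sense.

\begin{lemma}\label{lem:landmarks}
Let $0<\varepsilon<1$, and suppose that $\Gamma$ has a balanced separation of order at most $\varepsilon N/6$.
If $A$ consists of $s\ge\frac{2N}{k}\ln\frac4\varepsilon$ independent uniformly random elements of $U$, then with probability at least $1/2$ the graph $X(U,A)$ has a balanced separation of order at most $\varepsilon N$.
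\end{lemma}

\begin{proof}
Fix such a separation $L_0,S_0,R_0$ of $\Gamma$ before choosing $A$.
Call $u\in U$ \emph{safe} if there is a landmark $a\in A\setminus S_0$ with $D(a,u)\le0$.

By (a) and the symmetry of $x$, we have $\sum_{u\in U}\sum_{a\in S_0}x(u,a)=k|S_0|$.
So at most $2|S_0|$ vertices $u$ satisfy $\sum_{a\in S_0}x(u,a)>k/2$; call these \emph{exceptional}.
If $u$ is not exceptional, then at least $k/2$ vertices $a\notin S_0$ have $x(u,a)>0$, and all of them have $D(a,u)\le0$ by (b).
Thus $u$ is unsafe with probability at most $(1-\frac{k}{2N})^s\le\varepsilon/4$.
By Markov's inequality, with probability at least $1/2$, at most $\varepsilon N/2$ non-exceptional vertices are unsafe.
In this case the set $S$, consisting of $S_0$ and all the unsafe vertices, has size at most $3|S_0|+\varepsilon N/2\le\varepsilon N$.

We show that $X(U,A)$ has no edge between $L_0\setminus S$ and $R_0\setminus S$.
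Let $uv$ be an edge of $X(U,A)$ with $u,v\notin S$, and name its ends so that $h(u)\le h(v)$.
As $u$ is safe, some landmark $a\notin S_0$ has $D(a,u)\le0$.
By the definition of the candidate graph,
\[
 d(a,v)\le d(a,u)+1\le h(a)+h(u)+1\le h(a)+h(v)+1 .
\]
Hence each of $u$ and $v$ is equal or adjacent to $a$ in $\Gamma$.
None of these three vertices is in $S_0$, so they are all in $L_0$ or all in $R_0$.
\end{proof}

All that is missing is a separation of $\Gamma$, which we take from the following theorem.

\begin{Th}[Lee \cite{Lee}, see also \cite{DRSW}]\label{thm:lee}
For every $t$ there is a constant $\kappa\ge1$ such that the following holds.
If the intersection graph of a family of at least two connected subgraphs of a $K_t$-minor-free graph has $m$ edges, then it has a balanced separation of order at most $\kappa\sqrt m$.
\end{Th}

Now let $G$ be $K_t$-minor-free and $q=1$.
Regard the edges of $G$ as segments of unit length, and take the closed ball of radius $h(u)+1/2$ around each $u\in U$.
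Two of these balls meet exactly when $D(u,v)\le1$.
If we subdivide the edges at the finitely many points whose distance from some $u$ is exactly $h(u)+1/2$, then the balls become connected subgraphs, and the graph stays $K_t$-minor-free because $t\ge4$.
So Theorem \ref{thm:lee} applies to $\Gamma$, which has at most $M$ edges.
By Lemma \ref{lem:count}, we get a balanced separation of $\Gamma$ of order at most $\kappa\sqrt{33\mu\Delta kN}$.

Put $C=36\cdot33\kappa^2\mu$, $c_t=2C$ and $k=\varepsilon^2N/(C\Delta)$.
We have $k\le N$, and $k\ge1$ follows from $N\ge s$.
The order of our separation is at most $\varepsilon N/6$, and $s\ge\frac{2N}{k}\ln\frac4\varepsilon$.
Lemma \ref{lem:landmarks} now gives Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

In the distance query model, the algorithm knows the vertex set of a connected graph $G$.
It may name two vertices $u,v$ and receive $d(u,v)$, and it must output the edges of $G$.
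Only the number of queries is counted.

Without a bound on the degrees, $\Omega(n^2)$ queries are needed, as observed by Reyzin and Srivastava \cite{RS}.
For bounded degree, the upper bound $\widetilde O(n^{3/2})$ is due to Mathieu and Zhou \cite{MZ13}; see also the paper of Kannan, Mathieu and Zhou \cite{KMZ}.
Bastide and Groenland \cite{BG25} showed that even trees need $\Omega(n\log n)$ queries.
Under a degree bound, near-linear algorithms are known for trees \cite{Hein}, outerplanar graphs \cite{MZ13}, chordal graphs \cite{KMZ,RLYW}, graphs without long induced cycles \cite{BG25}, graphs of bounded treelength \cite{BG24}, and random regular graphs \cite{MZ23}.
Afshar, Goodrich and Ozel \cite{AGO} gave an algorithm for road networks that is near-linear if the Voronoi cells arising during its run have few neighbors, a property that planarity does not guarantee.

We prove a slightly stronger statement than Theorem \ref{thm:rec}, in which only some of the vertices can be queried.
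The size of $G$ plays no role in it.

\begin{Th}\label{thm:subset}
There is a randomized algorithm that, given a set $W\subset V(G)$ of $n\ge3$ vertices, queries only pairs in $W$ and always outputs $G[W]$.
If $G$ is $K_t$-minor-free, then it makes $O_t(\Delta n\log^3n\log\log n)$ queries in expectation.
\end{Th}

Set $\varepsilon=1/(12\log n)$.
The algorithm is the following recursive procedure, started with $U=W$.
It does not need to know $t$ or $\Delta$.

\begin{enumerate}
\item Draw landmarks from $U$ one at a time, independently and uniformly, and query the distance of each new landmark from every vertex of $U$.
\item As soon as the candidate graph has a balanced separation $L,S,R$ of order at most $\varepsilon|U|$, stop drawing, and call the procedure on $L\cup S$ and on $R\cup S$, each time with fresh landmarks.
\item If there is no such separation after $|U|$ draws, query all pairs in $U$ and report those at distance one.
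\end{enumerate}

\begin{lemma}\label{lem:algorithm}
The algorithm always reports exactly the edges of $G[W]$.
Suppose that the positive integer $s$ has the following property: for every $U\subset W$ with $|U|\ge s$, if $A$ consists of $s$ independent uniformly random elements of $U$, then with probability at least $1/2$ the graph $X(U,A)$ has a balanced separation of order at most $\varepsilon|U|$.
Then the expected number of queries is $O(sn\log n)$.
\end{lemma}

\begin{proof}
The two sets in Step 2 are non-empty, and each has size at most $(2/3+\varepsilon)|U|\le3|U|/4$.
So the recursion ends, and its depth is at most $3\log n$.
Every edge of $G[U]$ is an edge of the candidate graph, so it lies inside $L\cup S$ or inside $R\cup S$.
Therefore every edge of $G[W]$ is eventually reported in Step 3, and clearly nothing else is.

The sizes of the two sets in Step 2 add up to at most $(1+\varepsilon)|U|$.
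Hence the sets at any one depth have total size at most $(1+\varepsilon)^{3\log n}n\le2n$.
The total size of all the sets on which the procedure is called is thus at most $2n(3\log n+1)$, whatever the random choices are.

Condition on the set $U$ of a call, and let $Z$ be the number of landmarks that it draws.
Not counting its recursive calls, it makes at most $2Z|U|$ queries, since Step 3 is only reached when $Z=|U|$.
If $|U|<s$, then $Z<s$.
Otherwise, split the draws into batches of size $s$.
Adding landmarks can only delete edges from the candidate graph, so the call stops drawing at the latest at the end of the first batch that gives a separation by itself.
The batches are independent, so $\Pr[Z>is]\le2^{-i}$ for every integer $i\ge0$, and $\mathbb E[Z]\le2s$.
In both cases the call makes at most $4s|U|$ queries in expectation.
Summing over the calls proves the lemma.
\end{proof}

By Theorem \ref{thm:main}, if $G$ is $K_t$-minor-free, then Lemma \ref{lem:algorithm} applies with some $s=O_t(\Delta\log^2n\log\log n)$.
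This proves Theorem \ref{thm:subset}, and Theorem \ref{thm:rec} is the case $W=V(G)$. \qed

\medskip

The argument of Reyzin and Srivastava \cite{RS} shows that the dependence on $\Delta$ is the right one.

\begin{obs}
Let $\Delta\ge4$, and let $n$ be a multiple of $\Delta-1$.
An algorithm that always finds a hidden connected planar graph with $n$ vertices and maximum degree at most $\Delta$ must make $\Omega(\Delta n)$ queries on some tree.
\end{obs}

\begin{proof}
Take a path with $n/(\Delta-1)$ vertices, and attach $\Delta-2$ leaves to each of them.
Joining two leaves with a common neighbor keeps the graph in the class, and changes no distance other than the one between these two leaves.
So all $\frac{n}{\Delta-1}\binom{\Delta-2}{2}$ such pairs must be queried.
\end{proof}

\section{Graphs with an excluded fat minor}\label{sec:fat}

We first check that Theorem \ref{thm:fat} applies to the classes named in the introduction.
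A graph has \emph{treelength} at most $\ell$ if it has a tree-decomposition in which any two vertices of a bag are at distance at most $\ell$.
Both parts of the next statement are standard; we include their short proofs.

\begin{prop}
If $G$ has no induced minor isomorphic to a graph $H$ with $t$ vertices, then it has no $2$-fat $K_t$ minor.
If $G$ has treelength at most $\ell$, then it has no $(\ell+1)$-fat $K_3$ minor.
\end{prop}

\begin{proof}
Take a $2$-fat $K_t$ minor, and let $V(H)=\{1,\dots,t\}$.
For each edge $ij$ of $H$ with $i<j$, add the interior of $P_{ij}$ to $B_i$.
Two of the enlarged sets are adjacent exactly when the corresponding vertices of $H$ are, so $H$ is an induced minor.

Now take an $(\ell+1)$-fat $K_3$ minor.
The three connected subgraphs $B_i\cup P_{ij}\cup B_j$ pairwise intersect, so some bag meets all of them.
But a set of diameter at most $\ell$ meets at most two of the six pieces, and if it meets two, then they are of the form $B_i$ and $P_{ij}$.
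So it misses one of the three subgraphs.
\end{proof}

String graphs, and so the intersection graphs of connected regions in the plane, exclude the graph obtained from $K_5$ by subdividing each edge once as an induced minor.

In the proof of Theorem \ref{thm:fat}, everything from Section \ref{sec:main} remains available except for Theorem \ref{thm:lee}.
We replace it with an argument on random paths.
This technique was used for string graphs by Matou\v sek \cite{Matousek}, for induced minors by Korhonen and Lokshtanov \cite{KL}, and for fat minors by Bonnet, Le, Pilipczuk and Pilipczuk \cite{BLPP}.

A \emph{routing} of a connected graph $F$ gives a probability distribution on the $u$--$v$ paths of $F$ for every ordered pair $(u,v)$ of vertices, the path being trivial if $u=v$.
Choose $u$ and $v$ independently and uniformly, and then a random path between them.
The \emph{load} of the routing is the maximum, over the vertices of $F$, of the probability that the vertex lies on this path.
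We use the approximate max-flow min-cut theorem in the following form.

\begin{Th}[Leighton and Rao \cite{LR}; Feige, Hajiaghayi and Lee \cite{FHL}]\label{thm:flow}
There is an absolute constant $C_0$ such that the following holds.
If $F$ is a connected graph with $r\ge2$ vertices, and every routing of $F$ has load at least $\lambda>0$, then $F$ has a separation $L,S,R$, with $L\cup S$ and $R\cup S$ non-empty, such that
\[
 |S|\le\frac{C_0\log r}{\lambda r^2}\,|L\cup S|\,|R\cup S| .
\]
\end{Th}

Let $G$ have no $q$-fat $K_t$ minor, where again $t\ge4$ may be assumed, and let $U,N,k,h,\Gamma$ and $M$ be as in Section \ref{sec:main}, with $N\ge2$.

\begin{lemma}\label{lem:fatsep}
$\Gamma$ has a balanced separation of order at most $2C_0t^2\sqrt{2M}\log N$.
\end{lemma}

\begin{proof}
We first show that if $F$ is a connected induced subgraph of $\Gamma$, then the load $\lambda$ of any routing of $F$ is at least $1/(t^2\sqrt{2M})$.
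Map the vertices of $H_t$ to independent uniformly random vertices of $F$.
Then map its edges, independently, to random paths of the routing between the images of their ends.
The paths of two independent edges are independent random variables.
So the probability that the first contains a vertex $u$ and the second a vertex $u'$ with $D(u,u')\le q$ is at most $M\lambda^2$.
There are fewer than $2t^4$ pairs of edges in $H_t$.
If $2t^4M\lambda^2<1$, we can therefore choose the paths so that this happens for no independent pair.

Turn each path of $F$ into a walk of $G$, by replacing its edges with shortest paths of $G$.
For every vertex $y$ of the walk, there is a vertex $u$ of the original path with $e_u(y)\le1/2$.
Indeed, on a shortest path that replaces an edge $uv$ we have $e_u+e_v=D(u,v)\le1$, and for a trivial path we have $e_u(u)\le0$.
Take vertices $y$ and $y'$ on the walks of two independent edges, and the corresponding vertices $u$ and $u'$.
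Then
\[
 d(y,y')\ge D(u,u')-e_u(y)-e_{u'}(y')>q-1 .
\]
We have obtained a $q$-drawing of $H_t$, contradicting Lemma \ref{lem:drawing}.
This proves the bound on the load.

Put $\theta=2C_0t^2\sqrt{2M}\,(\log N)/N$.
We delete vertices from $\Gamma$ as long as it has a component $F$ with $r>N/2$ vertices.
Apply Theorem \ref{thm:flow} to $F$, and name the sides so that $|L|\le|R|$.
As $|R\cup S|\le r$ and $r>N/2$, we get $|S|\le\theta|L\cup S|$.
Delete $S$.
Since $|L|\le N/2$, the next large component, if there is one, lies in $R$.
So the sets $L\cup S$ of the different steps are non-empty and disjoint.
It follows that the process ends, and that it deletes at most $\theta N$ vertices.

All remaining components have at most $N/2$ vertices.
Take them in decreasing order of size, and put them on one side until this side has at least $N/3$ vertices or none is left.
Putting the rest on the other side gives a balanced separation.
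\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
Let $j=\lfloor3q/2\rfloor$ and $\varepsilon=1/(12\log n)$.
By Lemmas \ref{lem:count} and \ref{lem:fatsep}, there is a constant $C\ge1$, depending only on $t$, such that whenever $2\le N\le n$ and $1\le k\le N$, the graph $\Gamma$ has a balanced separation of order at most $\frac16\sqrt{C\Delta^jkN}\,\log n$.
Put
\[
 s=\bigl\lceil 2C\Delta^j\varepsilon^{-2}\log^2n\,\ln(4/\varepsilon)\bigr\rceil
 \qquad\text{and}\qquad
 k=\frac{\varepsilon^2N}{C\Delta^j\log^2n}.
\]
If $N\ge s$, then $1\le k\le N$, the separation has order at most $\varepsilon N/6$, and $s\ge\frac{2N}k\ln\frac4\varepsilon$.
By Lemma \ref{lem:landmarks}, this $s$ satisfies the assumption of Lemma \ref{lem:algorithm}.
As $s=O_t(\Delta^j\log^4n\log\log n)$, the theorem follows.
\end{proof}

As in Theorem \ref{thm:subset}, the same bound holds for finding $G[W]$ for any set $W$ of $n$ vertices, with queries only inside $W$.

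\subsection*{Concluding remarks and open questions}

The main problem that our method leaves open is the general case of the question of Mathieu and Zhou.

\begin{quest}
Can every connected graph of bounded degree be found with $\widetilde O(n)$, or at least with $n^{1+o(1)}$, distance queries?
\end{quest}

Theorem \ref{thm:subset} does not extend to this generality, as the following example shows.
Let $n=2^\ell+1$ with $\ell\ge1$, take $n$ complete binary trees of depth $\ell$, and match their leaves so that there is one edge between any two trees.
Let $W$ be the set of roots.
Any two roots are at distance $2\ell+1$, and joining two of them changes no other distance inside $W$, while the maximum degree stays at most $3$.
So all $\binom n2$ pairs are needed to determine $G[W]$ by queries inside $W$.
A recursive algorithm for general graphs would have to look for landmarks outside its current set.

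We have not tried to optimize the logarithmic factors or the running time; as stated, the algorithm finds its separations by exhaustive search.

\begin{quest}
Do $O(n\log n)$ queries suffice for planar graphs of bounded degree, as they do for trees?
Is there a deterministic algorithm that makes $\widetilde O(n)$ queries on them?
\end{quest}

\end{document}
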